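\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.4cm]{geometry}
\usepackage{hyperref}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cV}{\mathcal V}
\newcommand{\cE}{\mathcal E}
\newcommand{\cN}{\mathcal N}
\newcommand{\bD}{\overline\Delta}
\DeclareMathOperator{\dist}{dist}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}
\title[Local and uniform stability of sphere packings]{A local and uniform stability theorem for sphere packings in dimensions 8 and 24}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Suppose that a sphere packing in dimension $n=8$ or $24$ misses the optimal density by $\varepsilon$ in a single smoothed window of radius $R$. We prove that in this window, outside an exceptional set, it lies within Hausdorff distance $O(\varepsilon R)$ of one copy of $E_8$ or of the Leech lattice. The exceptional set is empty if $\varepsilon R^n$ is small, and for any fixed $\gamma>0$ it can be taken to be a union of balls of total surface area $O(\varepsilon R^{n+\gamma})$. The exponents are optimal, and the statement is false for $\gamma=0$. We deduce the optimal form of the stability theorem of B\"or\"oczky, Radchenko and Ramos, and a decomposition of every nearly optimal packing into crystalline grains.
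\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

How densely can congruent balls be packed in $\R^n$, and what do the densest arrangements look like? Viazovska \cite{Via17} answered the first question for $n=8$, and Cohn, Kumar, Miller, Radchenko and Viazovska \cite{CKMRV17} for $n=24$, using the linear programming bound of Cohn and Elkies \cite{CoE03}. Throughout,
$$(n,\Lambda,\varrho)=(8,E_8,\sqrt2)\quad\text{or}\quad(24,\Lambda_{24},2),$$
where $\Lambda_{24}$ is the Leech lattice. A \emph{packing} is a set $\Xi\subset\R^n$ of centers at mutual distances at least $\varrho$, and a \emph{crystal} is an image of $\Lambda$ under an isometry. The cited theorems say that a packing has center density at most $1$, and that crystals are the only periodic packings attaining this value. Cohen, Cohn and Viazovska \cite{CCV} recently extended uniqueness to isometry-invariant random packings.

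B\"or\"oczky, Radchenko and Ramos \cite{BRR} studied packings that are only nearly optimal. They obtained a linear estimate for lattices, and the following result for periodic packings.

\begin{theorem}[B\"or\"oczky, Radchenko, Ramos]\label{thm:BRR}
Let $\Xi$ be a periodic packing of center density at least $1-\varepsilon$, with $\varepsilon$ small. Let $K$ be a centered convex body whose inradius and diameter are of order $R_\varepsilon=|\log\varepsilon|/\log|\log\varepsilon|$. For random $x$, with probability $1-O(R_\varepsilon^{-1/2})$, the set $\Xi\cap(x+K)$ is within Hausdorff distance $\varepsilon^{1/4-o(1)}$ of a subset of a crystal, and has as many points as that crystal has in $x+K$, up to a relative error $O(R_\varepsilon^{-1/2})$.
\end{theorem}

The hypothesis here is global, so the theorem cannot say which windows are the good ones. Our main result concerns one prescribed window, of any size, in an arbitrary packing.

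Fix $\nu\ge n+3$ and a function $W$ on $\R^n$ such that $\int W=1$, $\widehat W$ has compact support, and $W(y)$ lies between two positive multiples of $(1+|y|)^{-\nu}$. One obtains such a function by convolving $(1+|y|)^{-\nu}$ with a nonnegative band-limited Schwartz function. The \emph{deficit} of $\Xi$ in the window $B(x,R)$ is the weighted number of missing centers,
$$D(x,R)=R^n-\sum_{p\in\Xi}W\Big(\frac{p-x}R\Big).$$
For large $R$ it vanishes on crystals, by Poisson summation. We use the following localized Hausdorff distance: $d_A(\Xi,L)$ is the least $\eta\ge0$ such that every point of $(\Xi\cup L)\cap A$ is within $\eta$ of both $\Xi$ and $L$. Exceptional sets are measured by the content
$$H(S)=\inf\Big\{\sum_i r_i^{n-1}:\ S\subset\bigcup_iB(x_i,r_i),\ r_i\ge1\Big\}.$$
From now on $0<\gamma\le1$ is arbitrary and fixed. The positive constants $c,C,R_*$ depend only on $n$, $W$ and $\gamma$.

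\begin{theorem}\label{thm:main}
Let $\Xi$ be any packing, $x\in\R^n$ and $R\ge R_*$. Then $D=D(x,R)$ is nonnegative, and there are a crystal $L$ and a set $S$ such that
$$d_{B(x,R)\setminus S}(\Xi,L)\le \frac{CD}{R^{n-1}}\qquad\text{and}\qquad H(S)\le CR^\gamma D.$$
If $D\le c$, one may take $S=\emptyset$.
\end{theorem}

If $D=\varepsilon R^n$, then \emph{every} center outside $S$ is within $C\varepsilon R$ of its site, and $S$ fills a proportion at most $C(\varepsilon R^{1+\gamma})^{n/(n-1)}$ of the window. Detaching a region from a crystal costs its surface area, so one would expect the theorem to hold with $\gamma=0$. It does not, because a hole of bounded size loosens balls arbitrarily far away.

\begin{theorem}\label{thm:hole}
There is $a>0$ such that for every large $R$ some packing $\Xi$ with $D(0,R)\le C$ has the following property. If $L$ is a crystal and $d_{B(0,R)\setminus S}(\Xi,L)\le1/R$, then $H(S)\ge(\log R)^a$.
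\end{theorem}

We return to random windows. For $0<\varepsilon<1$, call $\Xi$ \emph{$\varepsilon$-dense} in a convex body $\Omega$ if $\Omega$ has inradius at least $1/\varepsilon$ and $\#(\Xi\cap\Omega)\ge(1-\varepsilon)V(\Omega)$, where $V$ is volume. A packing of upper center density at least $1-\varepsilon/2$ is $\varepsilon$-dense in arbitrarily large balls, so this notion covers the periodic, bin and general packings of \cite{BRR}. Let $\cN_\eta(A)$ be the minimum, over crystals $L$, of the number of points of $(\Xi\cup L)\cap A$ that are farther than $\eta$ from $\Xi$ or from $L$.

\begin{theorem}\label{thm:random}
Let $\Xi$ be $\varepsilon$-dense in $\Omega$, and let $x$ be uniform in $\Omega$. For $R\ge R_*$, $0<\eta\le1$ and $m\ge0$,
\begin{equation}\label{eq:law}
\mathbb P\{\cN_\eta(B(x,R))>m\}\le C\varepsilon\Big(\frac R\eta+\frac{R^n}{1+R^{-\gamma}m^{1-1/n}}\Big).
\end{equation}
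If $K\ni0$ is a convex body of any shape and of diameter $R$, then
\begin{equation}\label{eq:thin}
\mathbb P\{\cN_\eta(x+K)>0\}\le C\varepsilon\Big(\frac R\eta+R^\gamma\, V\big(K+B(0,1)\big)\Big).
\end{equation}
Conversely, if $\eta\le1/10$ and $m\le cR^n$, there is a periodic packing of center density at least $1-\varepsilon$ for which the probability in \eqref{eq:law}, with $x$ uniform modulo the periods, is at least
$$c\min\Big\{1,\ \varepsilon\Big(\frac R\eta+\frac{R^n}{1+m^{1-1/n}}\Big)\Big\}.$$
\end{theorem}

\begin{remark}
For $m=0$ the two bounds for balls agree: the worst failure probability has exact order $\min\{1,\varepsilon R/\eta+\varepsilon R^n\}$. The choice $\eta=\varepsilon R_\varepsilon^{3/2}$ gives Theorem~\ref{thm:BRR} with $\varepsilon^{1-o(1)}$ in place of $\varepsilon^{1/4-o(1)}$. In particular, the bound $\varepsilon^{1/4}$ asked for in \cite{BRR} holds.

If a vanishing proportion of the points may be discarded, the distance $O(\varepsilon R)$ persists up to $R=\varepsilon^{-1+\gamma}$, while an example in \cite{BRR} shows that $R$ cannot exceed order $1/\varepsilon$. We do not treat the range in between. Nor do we determine where, between $(\log R)^a$ and $R^\gamma$, the best factor in Theorem~\ref{thm:main} lies.
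\end{remark}

Since the exceptional sets are controlled in area, the local statements can be assembled into a global one.

\begin{theorem}\label{thm:grains}
Let $\Xi$ be $\varepsilon$-dense in $\Omega$, and let $\varepsilon\le\eta\le1$. There are disjoint sets $G_j\subset\Omega$, each a union of unit cubes, and crystals $L_j$ such that $d_{G_j}(\Xi,L_j)\le\eta$ and
$$V\Big(\Omega\setminus\bigcup_jG_j\Big)+\sum_j\operatorname{area}(\partial G_j)\le C\,\frac{\varepsilon^{1-\gamma}}\eta\,V(\Omega).$$
\end{theorem}

The proof of Theorem~\ref{thm:main} has three parts. First, a convolution square root of the magic function localizes the Cohn--Elkies bound with no additive error, and the deficit turns out to be comparable to a sum of local distortions. As in \cite{BRR}, we use the zeros of the magic function and the uniqueness argument of \cite[Section 8]{CoE03}. We also use the stability of the kissing configurations, due to B\"or\"oczky and Glazyrin \cite{BoG}. Second, a Poincar\'e inequality for fields of crystals gives one crystal that fits on average. Its proof adapts the slicing method of Chambolle, Conti and Francfort \cite{CCF16}. Third, a straight row of touching balls cannot be compressed, a fact familiar from the theory of uniformly stable packings \cite{BaD88,BBC98}. We turn this fact into a maximum principle, which converts the average bound into a uniform one. For polycrystals in the planar sticky disk model, see \cite{FKS}.

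The next example proves the converse part of Theorem~\ref{thm:random}.

\begin{example}\label{ex}
If $p,p',p''$ are within $\eta\le1/10$ of one crystal, then $|p-2p'+p''|\notin(4\eta,1)$. So it suffices to find more than $m$ disjoint triples in the window violating this condition. Fix a minimal vector $v$ of $\Lambda$ and a multiple $h\in\Z v$ of length about $R/4$. Our triples come from lattice points $z,z+h,z+2h$.

(a) Let $k=\lceil10\max\{R,\eta/\varepsilon\}\rceil$, and move each $z\in\Lambda$ by $5\eta\lfloor\langle z,v\rangle/k\rfloor v/|v|$. This opens parallel gaps and gives a periodic packing of center density at least $1-\varepsilon$. With probability at least $cR/k$, the point $x$ is within $R/100$ of a gap. Then $cR^n$ disjoint triples have second difference of length $5\eta$.

(b) Let $r=C(1+m)^{1/n}$ and $k=\lceil\max\{10R,C(r^{n-1}/\varepsilon)^{1/n}\}\rceil$. We may assume $r\le R/100$. Around each point of $k\Lambda$, delete the points of $\Lambda$ at distance between $r$ and $r+3$, and translate the nearer ones by a fixed vector of length $1/2$. The center density is at least $1-\varepsilon$. With probability at least $c(R/k)^n$, the point $x$ is within $R/100$ of $k\Lambda$. Then more than $m$ disjoint triples have second difference of length $1/2$.
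\end{example}

Section~\ref{sec:prelim} contains preliminaries. Theorem~\ref{thm:main} is proved in Sections~\ref{sec:small} and~\ref{sec:large}, Theorem~\ref{thm:hole} in Section~\ref{sec:hole}, and the remaining statements in Section~\ref{sec:cor}.

\section{Preliminaries}\label{sec:prelim}

Balls are open. Cubes are half-open and parallel to the axes, and \emph{unit cubes} are the cells of $\Z^n$. We write $\lambda Q$ for the concentric dilate of $Q$, and $Q\sim Q'$ if two cubes share a facet. We put $\delta_X=\sum_{p\in X}\delta_p$.

\subsection{Properties of the lattices and of the content}
Let $\cV$ be the set of minimal vectors of $\Lambda$. For a crystal $L$, let $\cV(L)$ be that of $L-L$. A \emph{row} of $L$ is a sequence $z,z+v,\dots,z+kv$ with $z\in L$ and $v\in\cV(L)$.

We use the following classical facts \cite{CoS99}. Up to isometry, $\Lambda$ is the only even unimodular lattice in $\R^n$ with minimal length at least $\varrho$. It is generated by $\cV$. For $v\in\cV$, the vectors $w\in\cV$ with $w-v\in\cV$ span $\R^n$. Finally, $\cV$ is a spherical $4$-design, so $\sum_{v\in\cV}\langle a,v\rangle^2\langle a',v\rangle^2\ge c$ for all unit vectors $a,a'$. Taking $a'$ orthogonal to a given proper subspace $\Pi$, we see that
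\begin{equation}\label{eq:design}
\text{for every $a\in\R^n$, some $v\in\cV\setminus\Pi$ satisfies }\langle a,v\rangle\ge c|a|.
\end{equation}

\begin{theorem}[B\"or\"oczky, Glazyrin \cite{BoG}]\label{thm:BG}
Let $\delta>0$ be sufficiently small. Any $\#\cV$ unit vectors in $\R^n$ with pairwise scalar products less than $\frac12+\delta$ can be matched with the points of an orthogonal image of $\cV/\varrho$ so that matched points are within $C\delta$ of each other.
\end{theorem}

A nonempty set has $H(S)\ge1$. The volume of $S$, and the number of points of any packing in $S$, are at most $CH(S)^{n/(n-1)}$. At most $CH(S)$ of the lines $z+\R v$, with $z\in L$ and $v\in\cV(L)$, meet $S$.

\begin{lemma}\label{lem:cover}
For $0<\tau<1$, let $S^\tau\supset S$ be the set of $y$ such that $H(S\cap B(y,r))>\tau r^{n-1}$ for some $r\ge1$. Then $H(S^\tau)\le CH(S)/\tau$.
\end{lemma}

\begin{proof}
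Cover $S$ by balls $B(x_i,r_i)$ with $r_i\geq1$. Let $y\in S^\tau$ lie outside all $B(x_i,3r_i)$, and take $r$ as in the definition. If $B(x_i,r_i)$ meets $B(y,r)$, then $r_i\le r/2$. Hence $\sum_{x_i\in B(y,2r)}r_i^{n-1}>\tau r^{n-1}$. Now apply Vitali's covering lemma to the balls $B(y,2r)$.
\end{proof}

\subsection{A square root of the magic function}
The radial Schwartz function $g$ constructed in \cite{Via17} and in \cite[Sections 2--4]{CKMRV17} has the following properties.
\begin{enumerate}
\item[(a)] $g(0)=\widehat g(0)=1$, $\widehat g\ge0$, and $g,\widehat g$ vanish on $\Lambda\setminus\{0\}$.
\item[(b)] For $r\ge\varrho$ we have $g(r)\le0$, with equality only if $r^2\in2\Z$. The zero at $\varrho$ is simple.
\item[(c)] $\widehat g(r)$ is an even real analytic function of $r$. For $r>2$ it equals $\sin^2(\pi r^2/2)I(r^2)$, where $I(s)=\int_0^\infty\omega(t)e^{-\pi st}\,dt>0$ and $\omega\ge0$.
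\end{enumerate}

\begin{lemma}\label{lem:root}
There is a real radial Schwartz function $f$ with $f*f=g$, $\int f=1$, and $f*\delta_L\equiv1$ for every crystal $L$.
\end{lemma}

\begin{proof}
All real zeros of $\widehat g$ have even order, so $\widehat g=\phi^2$ for an even real analytic $\phi$ with $\phi(0)=1$. For $r>2$ we have $\phi(r)=\pm\sin(\pi r^2/2)\sqrt{I(r^2)}$. The ratio $|I^{(k)}(s)|/I(s)$ is the mean of $(\pi t)^k$ for the weight $\omega(t)e^{-\pi st}$, so it is nonincreasing in $s$. Hence every derivative of $\sqrt I$ is $O(\sqrt I)$ for $s\ge5$. Moreover, $I$ is decreasing and equals $\widehat g(\sqrt s)$ at odd integers $s\geq5$, so it decays faster than any power. Thus $\phi(|y|)$ is a Schwartz function on $\R^n$, and we take it as $\widehat f$. The last assertion follows from Poisson summation, since $\Lambda$ is self-dual.
\end{proof}

We also fix a real radial Schwartz function $\chi$ with $\widehat\chi\,\widehat f=1$ near the origin.

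\subsection{Comparing crystals}
A \emph{chart} of a crystal $L$ is an isometry $Y$ with $Y(L)=\Lambda$. For a cube $Q$ of side $\ell\ge1$, let $\|\cdot\|_Q$ be the supremum norm on $Q$, and put
$$\Delta_Q(L,L')=\min\{\|Y-Y'\|_Q:\ Y,Y'\text{ are charts of }L,L'\}.$$
The charts of one crystal differ by symmetries of $\Lambda$. So $Y$ may be prescribed in this minimum, and $\Delta_Q$ is a metric. The symmetry group is discrete, so distinct charts of one crystal differ by at least a fixed constant in $\|\cdot\|_Q$. Therefore
\begin{equation}\label{eq:discrete}
\|Y-Y'\|_Q\le c\quad\Longrightarrow\quad\Delta_Q(L,L')=\|Y-Y'\|_Q.
\end{equation}
Any affine map $\Psi$, such as $Y-Y'$, satisfies, for every $\theta>0$,
\begin{equation}\label{eq:affine}
\|\nabla\Psi\|\le\frac{C\|\Psi\|_Q}\ell,\qquad \min\{\theta,\|\Psi\|_Q\}\le \frac C{\ell^n}\int_Q\min\{\theta,|\Psi|\}.
\end{equation}

Now fix a packing $\Xi$ and a large constant $R_0$. For a unit cube $Q$ with center $x_Q$, choose a crystal $L_Q$ minimizing $d_{B(x_Q,R_0)}(\Xi,L)$. One exists because this quantity is lower semicontinuous on the compact space of crystals. The \emph{distortion} of $\Xi$ at $Q$ is
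$$e(Q)=\min\{1,d_{B(x_Q,R_0)}(\Xi,L_Q)\}.$$
We write $e(y)=e(Q)$ for $y\in Q$, and $\mu(A)=\int_Ae$.

\begin{lemma}\label{lem:chain}
For a unit cube $Q$, a crystal $L$, and a chain of unit cubes $Q=Q_0\sim Q_1\sim\dots\sim Q_k$,
\begin{align}
\min\{1,d_Q(\Xi,L)\}&\le C\big(e(Q)+\Delta_Q(L_Q,L)\big),\label{eq:fit}\\
\Delta_Q(L_Q,L_{Q_k})&\le C\sum_{i=0}^k\big(1+\dist(Q,Q_i)\big)e(Q_i).\label{eq:chain}
\end{align}
\end{lemma}

\begin{proof}
Some isometry maps $L$ to $L_Q$ and moves the points of $B(x_Q,R_0)$ by at most $C\Delta_Q(L_Q,L)$. This gives \eqref{eq:fit}.

By \eqref{eq:affine} and the triangle inequality, it suffices to prove \eqref{eq:chain} for $k=1$. Since $\Delta_Q\le C$, we may assume that $s=e(Q)+e(Q_1)$ is small. Let $z\in L_Q$ be nearest to $x_Q$, and let $(a_i)$ be a basis of $L_Q-L_Q$ congruent to a fixed basis of $\Lambda$. As $R_0$ is large, the points $z,z+a_i$ are within $s$ of points $z',z'+a_i'$ of $L_{Q_1}$. The Gram matrices of $(a_i)$ and $(a_i')$ are integral and close, hence equal, and so $(a_i')$ is a basis too. The isometry taking the first $n+1$ points to the second maps $L_Q$ onto $L_{Q_1}$ and moves the points of $Q$ by at most $Cs$.
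\end{proof}

\section{Stability at bounded scales}\label{sec:small}

Define
$$F=f*\delta_\Xi-1,\qquad G(p)=\sum_{q\in\Xi\setminus\{p\}}|g(p-q)|\quad(p\in\Xi).$$
Both are bounded uniformly in $\Xi$. Since $g\le0$ at all distances occurring in $\Xi$,
\begin{equation}\label{eq:GF}
G(p)=1-(g*\delta_\Xi)(p)=-(f*F)(p).
\end{equation}

\begin{lemma}\label{lem:lower}
There is a constant $R_2$ such that $e(x)\le C\cE(x)$ for all $x$, where
$$\cE(x)=\sum_{p\in\Xi\cap B(x,R_2)}G(p)+\int_{B(x,R_2)}F^2.$$
\end{lemma}

\begin{proof}
We choose a large $R_1$, and then a much larger $R_2$. We may assume $\cE=\cE(x)\le1/R_2$. Below, $o(1)$ tends to zero as $R_2\to\infty$ with $R_1$ fixed, uniformly in $\Xi$ and $x$.

\smallskip\noindent\textit{Step 1: finding a nearby crystal.}
Fix a Schwartz function $\psi\ge0$ with $\int\psi=1$ and $\psi(0)>0$, such that $\widehat\psi$ is supported in the part of $B(0,1)$ where $\widehat\chi\widehat f=1$. Then $\psi*\delta_\Xi-1=\psi*\chi*F=o(1)$ on $B(x,R_1)$. In particular, this ball contains some $p_0\in\Xi$.

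By (b), all nonzero squared distances in $\Xi\cap B(x,R_1)$ are within $o(1)$ of even integers that are at least $\varrho^2$. So the Gram matrix of the vectors $p-p_0$ is within $o(1)$ of an integer matrix with even diagonal. The minors of the latter are integers, so it too is positive semidefinite of rank at most $n$ (this rounding is used in \cite{BoG}). Hence, moving each point of $\Xi\cap B(x,R_1)$ by $o(1)$, we obtain a packing $X$ contained in a translate $L$ of an even lattice. It satisfies
$$\psi*\delta_X=1+O(1/R_1)\quad\text{on }B(x,R_1/2),$$
with an implied constant independent of $R_1$.

It follows that every point of $B(x,R_1/2)$ is within a distance of $X$ bounded independently of $R_1$. So $L$ has full rank and $B(x,R_1/2)$ contains a fundamental domain. Averaging $\psi*\delta_L\ge\psi*\delta_X$ over this domain gives $1/\det L\ge1-O(1/R_1)$. As $(\det L)^2$ is an integer, $\det L=1$. Poisson summation now gives $\psi*\delta_L\equiv1$. Since $\psi(0)>0$, the set $L\setminus X$ has no point in $B(x,R_1/2)$. Thus $L$ has minimal distance at least $\varrho$, and it is a crystal.

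\smallskip\noindent\textit{Step 2: the linear bound.}
For $z\in X$ let $p(z)\in\Xi$ be the point it came from. Let $z\in L\cap B(x,R_1/4)$. The zero of $g$ at $\varrho$ is simple, so the vectors $p(z+v)-p(z)$, $v\in\cV(L)$, have lengths in $[\varrho,\varrho+C\cE]$. Their mutual distances are at least $\varrho$. By Theorem~\ref{thm:BG}, they are within $C\cE$ of an orthogonal image of $\cV$. The resulting bijection from $\cV(L)$ to this image moves vectors by $o(1)$, so it preserves the integer scalar products. Hence there is an isometry $\Phi_z$ with
$$|p(y)-\Phi_z(y)|\le C\cE\quad\text{for }y\in\{z\}\cup(z+\cV(L)).$$
For neighbors $z$ and $z+v$, these two sets of points $y$ have an affinely spanning intersection. So $|\Phi_z-\Phi_{z+v}|\le C\cE$ on $B(x,R_1)$. Since $\cV$ generates $\Lambda$ and $R_1$ is large, all points of $L\cap B(x,3R_0)$ are joined by chains of neighbors in $B(x,R_1/4)$. For any one such point $z$ we get $d_{B(x,2R_0)}(\Xi,\Phi_zL)\le C\cE$.
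\end{proof}

\begin{lemma}\label{lem:upper}
For every $M$ we have $|F(x)|\le C_M\int(1+|x-y|)^{-M}e(y)\,dy$.
\end{lemma}

\begin{proof}
Let $Q$ be the unit cube containing $x$. By Lemma~\ref{lem:root}, $F=f*(\delta_\Xi-\delta_{L_Q})$. Pair the points of $\Xi$ and $L_Q$ that are less than $1/2$ apart, use the mean value theorem on each pair, and bound unpaired terms separately. For any $M'$ this gives
$$|F(x)|\le C_{M'}\sum_{Q'}r_{Q'}^{-M'}\min\{1,d_{Q'}(\Xi,L_Q)\},\qquad r_{Q'}=1+\dist(Q,Q'),$$
where $Q'$ runs over the unit cubes. By Lemma~\ref{lem:chain}, the minimum is at most $Cr_{Q'}\,\mu(B(x,Cr_{Q'}))$. Take $M'$ large and sum.
\end{proof}

\begin{prop}\label{prop:deficit}
Let $R\ge R_*$ and $W_R(y)=W((y-x)/R)$. Then
$$c\int W_R\,d\mu\le D(x,R)\le C\int W_R\,d\mu.$$
\end{prop}

\begin{proof}
The function $W$ equals its convolution with a suitable Schwartz function, so $|\nabla W|\le CW$. Hence
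\begin{equation}\label{eq:slow}
|W_R(y+z)-W_R(y)|\le CR^{-1}(1+|z|)^{\nu+1}W_R(y).
\end{equation}
Put $w=W_R*\chi$. By \eqref{eq:slow}, $w=(1+O(1/R))W_R$, and $w$ satisfies \eqref{eq:slow} as well. For large $R$, the support of $\widehat{W_R}$ is so small that $f*w=W_R$. Therefore $D(x,R)=-\int wF$. Also,
$$\sum_{p\in\Xi}w(p)f(y-p)=w(y)\big(1+F(y)+O(1/R)\big).$$
Multiply this by $F(y)$, integrate, and use \eqref{eq:GF}. The result is
$$D(x,R)=\sum_{p\in\Xi}w(p)G(p)+\int wF^2+O\Big(\frac1R\int w|F|\Big).$$
By Lemma~\ref{lem:lower}, the first two terms add up to at least $c\int w\,d\mu$. By Lemma~\ref{lem:upper}, $\int w|F|\le C\int w\,d\mu$. This proves the upper bound, and for large $R$ it lets us absorb the error in the lower bound.
\end{proof}

\section{Stability at large scales}\label{sec:large}

In view of Proposition~\ref{prop:deficit}, Theorem~\ref{thm:main} follows from the next statement.

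\begin{prop}\label{prop:geo}
There is a constant $A=A(n,\gamma)$ with the following property. Let $R\ge R_*$ and $E=\mu(B(x,AR))$. Then there are a crystal $L$ and a set $S$ with
$$d_{B(x,R)\setminus S}(\Xi,L)\le CER^{1-n},\qquad H(S)\le CR^\gamma E.$$
If $E\le c$, one may take $S=\emptyset$.
\end{prop}

We need three lemmas. In the first, $b$ is a large integer,
$$\theta=b^{-n-2},\qquad\bD_Q=\min\{\theta,\Delta_Q\},$$
and the constants do not depend on $b$.

\begin{lemma}\label{lem:poincare}
\textup{(i)} Let a cube $U$ be divided into $(3b)^n$ cubes $Q$ of side $\ell\ge1$, each carrying an arbitrary crystal $L_Q$. Put $T=b^{1-n}\sum_{Q\sim Q'}\bD_Q(L_Q,L_{Q'})$, summing over ordered pairs. Then some crystal $L$ satisfies
$$b^{-n}\sum_Q\bD_Q(L_Q,L)\le CT.$$
\textup{(ii)} If a cube $P$ is divided into $b^n$ cubes $Q$ of side $\ell\ge1$, then $\bD_P(L,L')\le Cb^{-n}\sum_Q\bD_Q(L,L')$ for all crystals $L,L'$.
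\end{lemma}

\begin{proof}
(i) We may assume $0<T\le c\theta$. Join $Q\sim Q'$ by an edge if $\Delta_Q(L_Q,L_{Q'})$ and $\Delta_{Q'}(L_Q,L_{Q'})$ are both less than $\theta$. Along a spanning forest of this graph, choose successively charts $Y_Q$ of $L_Q$, each realizing the distance to its predecessor. By \eqref{eq:affine}, two charts in the same tree differ by at most $Cb^{n+1}\theta=C/b$ on $U$. So \eqref{eq:discrete} gives $\|Y_Q-Y_{Q'}\|_Q=\Delta_Q(L_Q,L_{Q'})$ for \emph{every} edge. Define $\varphi=Y_Q$ on $Q$.

For almost all $y,y'\in U$, the segment $[y,y']$ passes from cube to cube through facets. Let $s(y,y')$ be the sum of $(\bD_Q+\bD_{Q'})(L_Q,L_{Q'})$ over these facets. A given facet is crossed by a proportion at most $Cb^{1-n}$ of the segments, so the mean of $s$ is at most $CT$.

Suppose that $s=s(y,y')<\theta$. Then every facet crossed is an edge. The image of the segment under $\varphi$ consists of straight pieces of total length $|y-y'|$. Their directions differ by at most $Cs/\ell$, and the jumps between them total at most $s$. Hence
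\begin{equation}\label{eq:length}
\big||\varphi(y)-\varphi(y')|-|y-y'|\big|\le s+Cb\ell(s/\ell)^2\le Cs.
\end{equation}

Take a regular simplex well inside $U$, of size comparable to $U$. By Markov's inequality, there are points $y_0,\dots,y_n$ within $cb\ell$ of its vertices such that $s(y_i,y_j)\le CT$ and $\Sigma(y)=\sum_is(y,y_i)$ has mean at most $CT$. These points form a uniformly nondegenerate simplex, so \eqref{eq:length} gives an isometry $Y$ with $|\varphi(y_i)-Y(y_i)|\le CT$.

If $\Sigma(y)<\theta$, then the distances from $y$ and from $\tilde y=Y^{-1}\varphi(y)$ to each $y_i$ agree up to $C(T+\Sigma(y))$. Subtracting squares gives $|\langle\tilde y-y,y_i-y_0\rangle|\le Cb\ell(T+\Sigma(y))$, and so $|\tilde y-y|\le C(T+\Sigma(y))$. Thus $\min\{\theta,|\varphi-Y|\}\le C(T+\Sigma)$ almost everywhere. Integrate, apply \eqref{eq:affine} on each $Q$, and take $L=Y^{-1}(\Lambda)$.

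(ii) We may assume that charts $Y,Y'$ of $L,L'$ differ by less than $\theta$ on some $Q$. They then differ by at most $Cb\theta$ on $P$, so by \eqref{eq:discrete} they realize every $\Delta_Q(L,L')$. Apply \eqref{eq:affine} on $P$.
\end{proof}

A row can shorten only by bending, and bending is controlled by the distortion.

\begin{lemma}\label{lem:row}
Let $z_i=z+iv$, $0\le i\le k$, be a row of a crystal, and suppose that $z_i+u_i\in\Xi$ and $|u_i|\le M$. If $M\le\delta$ and $\sum_ie(z_i)\le\delta$, where $\delta\le1/10$, then $\langle u_k-u_0,v\rangle\ge-4M\delta$.
\end{lemma}

\begin{proof}
Put $a_i=u_{i+1}-u_i$. The packing condition $|v+a_i|\ge|v|$ gives $\langle a_i,v\rangle\ge-|a_i|^2/2$. Let $0<i<k$, and let $Q$ be the unit cube containing $z_i$. The centers with indices $i-1,i,i+1$ are within $e(Q)$ of three points of $L_Q$. The second difference of those points is a lattice vector of length at most $8\delta<\varrho$, so it is zero. Hence $|a_i-a_{i-1}|\le4e(z_i)$. Summation by parts gives
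$$\sum_{i=0}^{k-1}|a_i|^2=\langle u_k,a_{k-1}\rangle-\langle u_0,a_0\rangle-\sum_{i=1}^{k-1}\langle u_i,a_i-a_{i-1}\rangle\le4M^2+4M\delta\le8M\delta,$$
and the lemma follows.
\end{proof}

The third lemma is the maximum principle.

\begin{lemma}\label{lem:max}
For every integer $N\ge1$ there is $C_N>1$ with the following property. Let $z_0$ be a point of a crystal $L$, let $\rho\ge1$ and $\beta=\rho^{1/N}$, and suppose that
$$H(S\cap B(z_0,r))\le C_N^{-1}(r/\beta)^{n-1}\quad\text{for all }r\ge1.$$
Put $Z=(L\cap B(z_0,\rho))\setminus S$. If $q\ge0$ and $u:Z\to\R^n$ satisfies $\langle u(z+kv)-u(z),v\rangle\ge-q$ on every row $z,\dots,z+kv$ contained in $Z$, then
$$|u(z_0)|\le C_N\Big(q+\rho^{-n}\sum_{z\in Z}|u(z)|\Big).$$
\end{lemma}

\begin{proof}
The hypothesis with $r=1$ gives $z_0\in Z$. Put $\lambda=|u(z_0)|$. We may assume $\lambda>C_Nq$. We may also assume $\beta\ge8n$, since otherwise $\rho$ is bounded. We show by induction that, for $r=1,\beta,\dots,\beta^N$,
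\begin{equation}\label{eq:rich}
|u|\ge c\lambda\text{ at $cr^n$ or more points of }Z\cap B(z_0,r).
\end{equation}
The case $r=1$ is clear, and the case $r=\rho$ proves the lemma. The constant $c$ is decreased $O(nN)$ times, independently of $C_N$, which is chosen last.

Assume \eqref{eq:rich} for some $r\le\rho/\beta$, and put $k=\lfloor\beta r/(4n)\rfloor\ge r$. For $i=0,\dots,n$ we find linearly independent $v_1,\dots,v_i\in\cV(L)$ such that $|u|\ge c\lambda$ at $cr^{n-i}k^i$ or more points of $Z$ in
$$U_i=B(z_0,r)+[0,k]v_1+\dots+[0,k]v_i\subset B(z_0,\beta r).$$
The case $i=0$ is our assumption, and the case $i=n$ gives \eqref{eq:rich} for $\beta r$.

Let $i<n$. By \eqref{eq:design} and the pigeonhole principle, some $v\in\cV(L)$ outside the span of $v_1,\dots,v_i$ satisfies $\langle u(z),v\rangle\ge c\lambda$ for a fixed proportion of the points $z$ already found. A line parallel to $v$ contains at most $Cr$ points of $L\cap U_i$. So these points occupy at least $cr^{n-1-i}k^i\ge cr^{n-1}$ such lines. At most $CC_N^{-1}r^{n-1}$ of the lines meet $S\cap B(z_0,\beta r)$, so at least half do not. On each of these choose one of our points $z$. Then $z+v,\dots,z+kv$ lie in $Z$ and satisfy $\langle u,v\rangle\ge c\lambda-q\ge c\lambda/2$. Take $v_{i+1}=v$.
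\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:geo}]
Fix an integer $J\ge(2n+6)/\gamma$. Let $b=\lceil(3R)^{1/J}\rceil$ and $\theta=b^{-n-2}$. The cubes of \emph{level} $j$ are the cells of the grid $b^j\Z^n$. Let $P_*$ be the cube of level $J$ containing $x$, and put $U=3P_*\supset B(x,3R)$. Choose $A$ so that $5P_*\subset B(x,AR)$, and write $t=ER^{1-n}$. Constants may now depend on $J$.

\smallskip\noindent\textit{Step 1: a crystal that fits on average.}
The cubes of level $0$ carry the crystals $L_Q$; put $T_Q=e(Q)$ for them. For $P$ of level $j+1\le J$, apply Lemma~\ref{lem:poincare}(i) to the cubes of level $j$ in $3P$. Call the resulting crystal $L_P$, and the corresponding sum $T_P$. Adjacent cubes of the same level satisfy
$$\bD_Q(L_Q,L_{Q'})\le C(T_Q+T_{Q'}).$$
At level $0$ this is \eqref{eq:chain}. At higher levels it follows from both parts of Lemma~\ref{lem:poincare} and the triangle inequality, since $Q\subset3Q\cap3Q'$. Hence $T_P\le Cb^{1-n}\sum_{Q\subset3P}T_Q$, and by induction $T_P\le Cb^{-j(n-1)}\mu(5P)$ for $P$ of level $j$.

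For $Q\subset U$ of level $j<J-1$, let $Q^+$ be the cube of level $j+1$ containing it. For $j=J-1$, let $Q^+=P_*$. We obtain
\begin{equation}\label{eq:levels}
\sum_{Q\subset U\text{ of level }j}b^{j(n-1)}\,\bD_Q(L_Q,L_{Q^+})\le CbE\qquad(0\le j<J).
\end{equation}
Let $S'$ be the union of these cubes with $\Delta_Q(L_Q,L_{Q^+})\ge\theta$ and of the unit cubes in $U$ with $e(Q)\ge\theta$. Put $L=L_{P_*}$, and let $\sigma=e(Q)+\Delta_Q(L_Q,L)$ on each unit cube $Q$. Apply the triangle inequality along $Q,Q^+,Q^{++},\dots,P_*$. By \eqref{eq:levels} and $b^J\le CR$,
\begin{equation}\label{eq:mean}
H(S')\le Cb^{n+3}E,\qquad\sigma\le C\theta\ \text{ on }U\setminus S',\qquad\int_{U\setminus S'}\sigma\le CRE=CtR^n.
\end{equation}
By \eqref{eq:fit}, each $z\in L$ at which $\sigma$ is small has a unique \emph{partner} $z+u(z)\in\Xi$ with $|u(z)|\le C\sigma(z)$. Likewise, each $p\in\Xi$ at which $\sigma$ is small lies within $C\sigma(p)$ of $L$.

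\smallskip\noindent\textit{Step 2: the case $E\le c$.}
Here $V(S')\le Cb^{2(n+3)}\le CR$. Fix a unit cube $Q\subset U$, and choose $y$ uniformly in $U$. Let $Q'$ be the unit cube containing $y$. The segment $[x_Q,y]$ meets a given unit cube $Q''$ with probability at most $C(1+\dist(Q,Q''))^{1-n}$. So by \eqref{eq:chain}, the mean of $\Delta_Q(L_Q,L_{Q'})$ is at most $CE$. Using \eqref{eq:mean} as well, we can choose $y\notin S'$ with $\Delta_Q(L_Q,L_{Q'})\le CE$ and $\sigma(y)\le Ct$. By \eqref{eq:affine}, $\Delta_Q(L_{Q'},L)\le CRt\le CE$.

Thus $\sigma\le CE$ on all of $U$, and $\int_U\sigma\le CRE$. In particular, $u$ is defined on $L\cap U$, and $|u|\le CE$ there.

Let $z_0\in L\cap B(x,2R)$ maximize $(2R-|z-x|)^n|u(z)|$, and put $\rho=(2R-|z_0-x|)/2$. Then $|u|\le2^n|u(z_0)|$ on $B(z_0,\rho)$. Every row in $U$ has $\sum e\le CE$. If $\rho\ge1$, Lemma~\ref{lem:row} and Lemma~\ref{lem:max}, with $N=1$ and $S=\emptyset$, give
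$$|u(z_0)|\le CE|u(z_0)|+C\rho^{-n}RE.$$
As $E$ is small, $\rho^n|u(z_0)|\le CRE$. This also holds if $\rho<1$. By the choice of $z_0$, we get $|u|\le Ct$ on $B(x,R+1)$. Every point of $\Xi\cap B(x,R)$ is the partner of a point in that ball, so $d_{B(x,R)}(\Xi,L)\le Ct$.

\smallskip\noindent\textit{Step 3: the case $E>c$.}
On each line $z+\R v$, with $z\in L$ and $v\in\cV(L)$, run through the points of $L\cap U$ in order. Mark a point whenever the sum of $e$ since the previous mark reaches $\theta$. There are at most $CE/\theta$ marks. Let $S_0$ be the union of $S'$ and the marks. Then $H(S_0)\le Cb^{n+3}E$, and every row in $U\setminus S_0$ has $\sum e<\theta$.

Take $N=J^2$ and $\tau=C_N^{-1}R^{-(n-1)/N}$. With the notation of Lemma~\ref{lem:cover}, define
$$S_{i+1}=S_i^\tau,\qquad M_i=\sup\big\{|u(z)|:\ z\in (L\cap B(x,3R-iR/J))\setminus S_i\big\},$$
where $\sup\emptyset=0$. We have $M_i\le M_0\le C\theta$. Let $i<J$. At any point entering the definition of $M_{i+1}$, Lemma~\ref{lem:max} applies with $S=S_i$ and $\rho=R/J$. By Lemma~\ref{lem:row} we may take $q=C\theta M_i$. Together with \eqref{eq:mean}, this gives
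$$M_{i+1}\le C(\theta M_i+t).$$
Since $\theta^J\le R^{-n}\le Ct$, we get $M_J\le Ct$. By Lemma~\ref{lem:cover},
$$H(S_J)\le C\tau^{-J}b^{n+3}E\le CR^{(2n+2)/J}E\le CR^\gamma E.$$
Let $S=S_J+B(0,1)$, so that $H(S)\le CH(S_J)$. Every point of $(\Xi\cap B(x,R))\setminus S$ is the partner of a point of $(L\cap B(x,2R))\setminus S_J$. Hence $d_{B(x,R)\setminus S}(\Xi,L)\le M_J\le Ct$.
\end{proof}

\section{A hole that loosens the packing}\label{sec:hole}

A ball that moves perpendicularly to a contact opens that contact to second order. This mechanism is standard in the rigidity theory of packings \cite{Con08}. We iterate it.

\begin{proof}[Proof of Theorem~\ref{thm:hole}]
Delete the points of $\Lambda\cap B(0,r_0)$, where $r_0$ is a large constant. A \emph{bond} is a pair $z,z+v$ of remaining points with $v\in\cV$. Its \emph{slack} is its current squared length minus $\varrho^2$. Each point will be moved at most once, by at most $1/100$. So we have a packing as long as all slacks are nonnegative.

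Let $\mathcal F\subset\Lambda$ be the set of points deleted or moved so far. We maintain a number $s\in(0,1/10]$ such that every bond with an end in $\mathcal F$ has slack at least $s$. Initially $s=1/10$.

\smallskip\noindent\textit{Step 1: one move.}
Let $\xi$ be a unit vector. Let $P\subset\Lambda\setminus\mathcal F$ be a finite nonempty set such that
\begin{equation}\label{eq:closed}
z\in P,\ v\in\cV,\ \langle v,\xi\rangle>0\quad\Longrightarrow\quad z+v\in P\cup\mathcal F.
\end{equation}
List $P$ as $z_1,\dots,z_k$ in nondecreasing order of $\langle z,\xi\rangle$, and move $z_i$ by $i\alpha\xi$, where $\alpha=s/(10k)$.

A bond with an end in $\mathcal F$ keeps slack at least $s/2$. For any other bond $z,z+v$ with an end in $P$, the vector $v$ becomes $v+j\alpha\xi$ for an integer $j\ne0$. By \eqref{eq:closed} and the ordering, $j\langle v,\xi\rangle\ge0$, so the slack is at least $\alpha^2$. We may therefore replace $\mathcal F$ by $\mathcal F\cup P$ and $s$ by $\alpha^2$.

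\smallskip\noindent\textit{Step 2: enlarging the radius.}
There are $\kappa>0$ and finitely many unit vectors $\xi_j$ such that each unit vector $y$ has an index $j$ for which
$$v\in\cV,\ \langle v,\xi_j\rangle>0\quad\Longrightarrow\quad\langle v,y\rangle\le-\kappa.$$
Indeed, $\xi=-y_0$ works for $y$ near $y_0$, and the sphere is compact.

Suppose that $\mathcal F=\Lambda\cap B(0,r)$ with $r\ge r_0$. Let $z\in\Lambda$ satisfy $r\le|z|<(1+c)r$, and let $j$ be the index of $z/|z|$. Consider walks from $z$ whose steps $v\in\cV$ satisfy $\langle v,\xi_j\rangle>0$. After $i\le\kappa r/4$ steps, the squared norm is at most
$$|z|^2-2i\kappa|z|+4i^2\le|z|^2-i\kappa r.$$
If $c$ is small, every such walk therefore enters $B(0,r)$ without leaving $B(0,(1+c)r)$.

For each $j$ in turn, let $P$ consist of the points reached from all $z$ of index $j$ by such walks, of length zero or more, that avoid the current $\mathcal F$. This set satisfies \eqref{eq:closed}, and we apply Step~1 if it is nonempty. After these boundedly many moves, $\mathcal F=\Lambda\cap B(0,(1+c)r)$.

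\smallskip\noindent\textit{Step 3: conclusion.}
A radius between $r$ and $2r$ is reached in at most $C\log r$ moves. Each move replaces $s$ by at least $cs^2r^{-2n}$. So for large $r$ the final value satisfies $s\ge\exp(-r^{C'})$, with $C'$ a constant. Take $r=(\frac12\log R)^{1/C'}$, so that $s\ge R^{-1/2}$. Comparing with $\Lambda$ gives $D(0,R)\le Cr_0^n+Cr^n/R\le C$.

Every bond in $B(0,r)$ has slack between $R^{-1/2}$ and $1/10$. Squared distances in a crystal are even integers, so the ends of such a bond cannot both be within $1/R$ of $L$. Hence $S$ contains at least $cr^n$ points of $\Xi$, and $H(S)\ge cr^{n-1}$.
\end{proof}

\section{Corollaries about periodic, bin and general packings}\label{sec:cor}

Let $\Xi$ be $\varepsilon$-dense in $\Omega$. Dilating $\Omega$ about its incenter shows that, for $s\ge1$, the part of $\Omega$ within distance $s$ of $\partial\Omega$ has volume at most $Cs\varepsilon V(\Omega)$ and contains at most $Cs\varepsilon V(\Omega)$ points of $\Xi$. Proposition~\ref{prop:deficit} gives $e(x)\le CD(x,R_*)$. Integrating over $\Omega$ and using $\nu\ge n+3$, we get
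\begin{equation}\label{eq:total}
\mu(\Omega)\le C\Big(V(\Omega)-\#(\Xi\cap\Omega)+C\sum_{p\in\Xi\cap\Omega}(1+\dist(p,\partial\Omega))^{-3}\Big)\le C\varepsilon V(\Omega).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:random}]
The lower bound is Example~\ref{ex}. For the upper bounds, discard the $x$ within $2AR$ of $\partial\Omega$; they have probability at most $C\varepsilon R$.

By Proposition~\ref{prop:geo}, the event in \eqref{eq:law} forces $E=\mu(B(x,AR))$ to satisfy
$$E\ge c\eta R^{n-1}\qquad\text{or}\qquad E\ge c(1+R^{-\gamma}m^{1-1/n}).$$
By \eqref{eq:total}, the integral of $E$ over the remaining $x$ is at most $C\varepsilon R^nV(\Omega)$. Markov's inequality gives \eqref{eq:law}.

For \eqref{eq:thin}, take a maximal $R$-separated set $\{x_i\}$ among the remaining points, and apply Proposition~\ref{prop:geo} to each $B(x_i,2R)$. The numbers $E_i=\mu(B(x_i,2AR))$ sum to at most $C\varepsilon V(\Omega)$. So the balls $B(x_i,R)$ with $E_i\ge c\eta R^{n-1}$ have total volume at most $C\varepsilon RV(\Omega)/\eta$.

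In any other $B(x_i,R)$, the event can occur only if $x+K$ meets the exceptional set within $B(x_i,2R)$. Cover that set by balls of radii $r\in[1,2R]$ with $\sum r^{n-1}\le CR^\gamma E_i$. Since $K$ has diameter $R$, Steiner's formula gives $V(K+B(0,r))\le Cr^{n-1}V(K+B(0,1))$ for these radii. Summing over all the balls proves \eqref{eq:thin}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:grains}]
Call a dyadic cube $Q$ of side $\ell\ge R_*$ \emph{good} if the concentric ball $B_Q$ of radius $An\ell$ lies in $\Omega$ and $\mu(B_Q)\le c\eta\ell^{n-1-\gamma}$. For a good cube, apply Proposition~\ref{prop:geo} with $R=n\ell$ and cover the exceptional set by dyadic cubes. If $c$ is small, we get a crystal $L$ and disjoint dyadic cubes $Q_i\subsetneq Q$, of side at least $1$, such that
$$d_{Q\setminus\bigcup Q_i}(\Xi,L)\le\eta,\qquad\sum_i\operatorname{area}(\partial Q_i)\le C\ell^\gamma\mu(B_Q).$$

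Start with the dyadic cubes meeting $\Omega$ whose side is the largest power of two not exceeding $\eta/\varepsilon$. Process a cube $Q$ as follows. If its side is less than $R_*$, discard it. If it is good, make $Q\setminus\bigcup Q_i$ one of the sets $G_j$ and process the $Q_i$. Otherwise, process its $2^n$ children. No cube is processed twice. Both quantities in the theorem are at most $C$ times the total surface area of the processed cubes.

The initial cubes have total area at most $C\varepsilon V(\Omega)/\eta$. Now fix $\ell$ and consider the cubes produced from cubes $Q$ of side $\ell$. Those coming from $Q$ with $B_Q\not\subset\Omega$ have total area at most $C\varepsilon V(\Omega)$. Any other $Q$, good or not, produces area at most $C\ell^\gamma\mu(B_Q)/\eta$. By \eqref{eq:total}, these contributions add up to at most $C\varepsilon\ell^\gamma V(\Omega)/\eta$. Summing over dyadic $\ell\le1/\varepsilon$ completes the proof.
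\end{proof}

\end{document}
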